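\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz-cd,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\ZZ{\mathbb{Z}}\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}
\def\<{\langle}\def\>{\rangle}
\def\ii{\mathbf{i}}\def\kk{\mathbf{k}}
\def\h{\mathcal{H}}\def\D{\mathcal{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ToSt}{ToSt}
\DeclareMathOperator{\gldim}{gldim}
\newcommand{\w}[1]{\textup{\texttt{#1}}}

\title[Reineke's conjecture with universal weights]
{Reineke's conjecture with universal weights and total stability beyond Dynkin quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

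\begin{abstract}
For each Dynkin diagram we give one weighted dimension function which, for every orientation, is the denominator of a slope function making all indecomposables stable. We then classify the connected acyclic quivers having a non-constant slope function that makes all indecomposables semistable. In the exceptional Euclidean types the answer depends on the orientation. We also contract the space of total stability conditions of a Dynkin quiver to the Gepner point, and show that Reineke's conjecture does not extend to representation-directed algebras.

\vskip .3cm
\noindent{\it Key words: total stability, Reineke's conjecture, Dynkin quiver, Euclidean quiver, global dimension function}
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Reineke asked whether one slope function can make all indecomposable representations of a Dynkin quiver stable. Chang, Qiu and Zhang \cite{CQZ} showed that it can, if the denominator of the slope is chosen along with the quiver. We show that the denominator can be fixed before the orientation is known, by a formula that is the same in types $D$ and $E$. We then determine how far the statement extends beyond Dynkin quivers, and study the space of all solutions.

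\subsection{Slope functions and stability conditions}
Let $A$ be a finite-dimensional algebra given by a quiver with relations. A \emph{weight} is a function $r(M)=\sum_i w_i\dim M_i$ with all $w_i>0$. A \emph{slope function} is a quotient $\mu=\theta/r$, where $r$ is a weight and $\theta$ is a real linear function of the dimension vector. A module $M\neq0$ is \emph{stable} if $\mu(L)<\mu(M)$ for all submodules $0\ne L\subsetneq M$, and \emph{semistable} if the weak inequalities hold. We call $\mu$ \emph{totally (semi)stable} if all indecomposables are (semi)stable.

The same data are encoded by the central charge $Z=-\theta+\ii r$, which defines a stability condition on the bounded derived category \cite{B07}. For a Dynkin quiver $Q$, we write $\ToSt(Q)$ for the space of stability conditions on the derived category under which all indecomposable objects are stable.

\subsection{Reineke's conjecture and universal weights}
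The original conjecture \cite[Conjecture~7.1]{R03} asks for a totally stable slope function with $r=\dim$ on each Dynkin quiver. Type $A$ is treated in \cite{AI,BGMS,HH,Ki}, and Kinser \cite{Ki} shows that every weight can be used there. In other types the weight matters. Marczinzik \cite{M22} showed that $r=\dim$ fails for an orientation of $E_7$, and Diaz, Gilbert and Kinser \cite{DGK} report failures in types $D_n$ $(n\ge9)$ and $E_8$ as well.

With the weight left free, the conjecture is proved in \cite{CQZ}, using the polygons of \cite{QZ22} and, in type $E$, eight numerically constructed $30$-gons. An unpublished proof by Hille and Juteau is also mentioned there. The result has since been used to construct regular triangulations of permutahedra \cite{DSW}.

Call a weight on a Dynkin diagram \emph{universal} if it is the denominator of a totally stable slope function for every orientation. Thus Reineke conjectured that $\dim$ is universal.

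\begin{theorem}\label{thm:A}
Every Dynkin diagram has a universal weight. More precisely, let $\Delta$ be of type $D$ or $E$, with branch vertex $o$, Coxeter number $h$ and Perron--Frobenius vector $(m_i)$. Let $r$ be a weight such that
\begin{enumerate}
\item $w_j\ge 3w_i$ whenever $i,j\ne o$ are adjacent and $j$ is closer to $o$;
\item $w_o\ge 2h^2\sum_{i\ne o}w_i$.
\end{enumerate}
For any orientation, define $t_o=1$ and $t_j=t_i-1$ for each arrow $i\to j$, and define $\theta$ on the indecomposable projectives by
\[
\theta(P_i)=-m_i\cos(\pi t_i/h).
\]
Then $\theta/r$ is totally stable.
\end{theorem}

\subsection{Beyond Dynkin quivers}
A non-Dynkin quiver has indecomposables that are not bricks, and these are never stable. One should therefore ask for total semistability. Constant slope functions have this property trivially and must be excluded.

For Euclidean quivers, Qiu and Zhang \cite{QZ25} describe the total semistability conditions on the derived category by linear inequalities. The question here is which module categories carry a non-trivial one.

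\begin{theorem}\label{thm:B}
For a connected acyclic quiver $Q$ with at least two vertices, the following are equivalent.
\begin{enumerate}
\item There is a non-constant totally semistable slope function.
\item There is a totally semistable slope function for which all indecomposable preprojective, indecomposable preinjective and quasi-simple regular modules are stable.
\item $Q$ is Dynkin, or of type $\widetilde A$ or $\widetilde D$, or one of the orientations of $\widetilde E_6,\widetilde E_7,\widetilde E_8$ allowed by Proposition~\ref{prop:list}. These number $52$, $80$ and $96$, out of $64$, $128$ and $256$ respectively.
\end{enumerate}
\end{theorem}

One can also keep finite type and allow relations. A totally stable slope function increases along every non-zero non-isomorphism between indecomposables, so the algebra must be representation-directed. This necessary condition is not sufficient.

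\begin{theorem}\label{thm:C}
There is a representation-directed algebra, given by a tree with eleven vertices and one zero relation, that has no totally stable slope function.
\end{theorem}

\subsection{The space of total stability conditions}
The global dimension $\gldim\sigma$ is the supremum of the phase differences $\phi(Y)-\phi(X)$ over semistable objects with $\Hom(X,Y)\ne0$. For a Dynkin quiver, $\ToSt(Q)$ is the locus $\gldim<1$. Up to the $\CC$-action, the minimum $1-2/h$ is attained only at the Gepner point $\sigma_G$ of \cite{KST}; see \cite{Q18}.

Qiu \cite{Q18,Q20} conjectured that $\sigma_G$ is the only critical point of $\gldim$ and that $\gldim$ yields a contracting flow. In \cite[\S1]{QZ22} this is split into the parts $\gldim\ge1$ and $\gldim<1$, and the second is left open even in type $A$. We prove the second part in the following form, where $\mathbb S$ is the Serre functor.

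\begin{theorem}\label{thm:D}
Let $Q$ be a Dynkin quiver with at least two vertices. At every point of $\ToSt(Q)/\CC$ other than $\sigma_G$, the function $\gldim$ has a negative one-sided derivative in some direction. The equation
\begin{equation}\label{eq:flow}
\dot Z=e^{\ii\pi\gldim\sigma}\,Z\circ\mathbb S^{-1}
\end{equation}
defines a flow for all positive times, which contracts $\ToSt(Q)/\CC$ to $\sigma_G$ and strictly decreases $\gldim$ away from $\sigma_G$. In particular, $\ToSt(Q)$ and all its non-empty sublevel sets of $\gldim$ are contractible.
\end{theorem}

\begin{remark}
We do not determine all universal weights, and the constants in Theorem~\ref{thm:A} are not optimized. We prove nothing about the region $\gldim\ge1$, or about the topology of the part of $\ToSt(Q)$ with a fixed heart.
\end{remark}

\section{Preliminaries}

\subsubsection*{Conventions}
The field $\kk$ is algebraically closed and Dynkin diagrams are simply laced. We write $\h(Q)$ for the category of representations of $Q$, $\D(Q)$ for its bounded derived category, $K$ for the Grothendieck group and $\<-,-\>$ for the Euler form. An arrow $i\to j$ gives a map $P_j\to P_i$. Standard Auslander--Reiten (AR) theory is taken from \cite{ASS,DR,Ha}. For a sequence $(x_k)$ we put
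\[
x_{ab}=x_a+x_{a+1}+\dots+x_b .
\]

If $\mu$ is totally semistable, then $\mu(X)\le\mu(Y)$ for every non-zero map $X\to Y$ between indecomposables. The inequality is strict for non-isomorphisms if $\mu$ is totally stable. Conversely, for a Dynkin quiver, $\mu$ is totally stable if it strictly increases along all arrows of the AR quiver. Indeed, it suffices to test indecomposable submodules, and these are predecessors.

\subsection{Arm coordinates}
Let the underlying graph $\Delta$ of $Q$ be a star with centre $o$. In type $A$ we take $o$ to be an end vertex. Let $\ell(i)$ be the distance from $i$ to $o$. The component $\ZZ\Delta$ of the AR quiver of $\D(Q)$ containing the projectives consists of objects $M(i,t)$ with $t+\ell(i)$ odd. There are arrows $M(i,t)\to M(j,t+1)$ for adjacent $i,j$, and
\[
\tau M(i,t)=M(i,t-2),\qquad P_i=M(i,t_i),
\]
with $t_i$ as in Theorem~\ref{thm:A}. A homomorphism $F\colon K\to\CC$ is the same as a function on $\ZZ\Delta$ satisfying the mesh relations
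\begin{equation}\label{eq:mesh}
F(i,t-1)+F(i,t+1)=\sum_{j\text{ adjacent to }i}F(j,t).
\end{equation}
Number an arm $1,\dots,d$ starting from its leaf, and put $d+1=o$. The relations \eqref{eq:mesh} on this arm are equivalent to
\begin{equation}\label{eq:arm}
F(j,t)=\sum_{s=0}^{j-1}F(1,t-j+1+2s),\qquad 1\le j\le d+1 .
\end{equation}
The \emph{arm coordinates} of $F$ are $x_k=F(1,2k-d-1)$ for $1\le k\le d$. Thus
\begin{equation}\label{eq:interval}
x_{ab}=F(b-a+1,\,a+b-d-1).
\end{equation}
The coordinates on all arms, together with $F(o,1)$, are related by a triangular substitution to the values on the section $\{(i,1-\ell(i))\}$. So they can be chosen freely, and they determine $F$.

\begin{lemma}\label{lem:f}
For every orientation, $f(M)=\<P_o,M\>$ is the function with zero arm coordinates and $f(o,1)=1$. It satisfies
\[
f(i,t)=0\ \text{ for }|t|<\ell(i),\qquad f(i,\ell(i)+1)=1,\qquad f(i,-t)=-f(i,t).
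\]
\end{lemma}
\begin{proof}
Let $f'$ be the function with these coordinates. The first two formulas hold for $f'$ by \eqref{eq:arm}. Hence $f'(P_i)$ is $1$ if there is a path from $i$ to $o$, and $0$ otherwise. So $f'=f$. By \eqref{eq:mesh} we have $f(o,-1)=-1$. Therefore the solution $-f(i,-t)$ of \eqref{eq:mesh} has the same coordinates as $f$.
\end{proof}

\subsection{Convex orbits}
Let $Q$ be Dynkin with $n\ge2$ vertices. Then $\tau^{-h}=[2]$, and $1$ is not an eigenvalue of $\tau$ on $K$. For $Z\colon K\to\CC$ and an indecomposable $X$, the sequence $z_k=Z(\tau^{-k}X)$ is therefore $h$-periodic with sum zero. We call the orbit \emph{convex} if all $z_k$ are non-zero and the \emph{gaps} $\eta_k=\arg(z_{k+1}/z_k)$ lie in $(0,\pi)$ and add up to $2\pi$. The $z_k$ are then the edges of a strictly convex anticlockwise $h$-gon.

The next lemma is a form of the criteria in \cite{QZ22} and \cite{DGK}. We include a proof.

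\begin{lemma}\label{lem:convex}
The following conditions on $Z$ are equivalent:
\begin{enumerate}
\item $Z$ is the central charge of some $\sigma\in\ToSt(Q)$;
\item all $\tau$-orbits are convex;
\item the $\tau$-orbits of the leaves are convex.
\end{enumerate}
In this case $\det(Z(X),Z(Y))>0$ for every arrow $X\to Y$, and $\sigma$ is unique up to $[2]$. Moreover $\gldim\sigma=1-a(Z)/\pi$, where $a(Z)$ is the least gap over all orbits.
\end{lemma}
\begin{proof}
Assume (1). For an arrow $X\to Y$, the non-zero maps $X\to Y\to\tau^{-1}X\to X[1]$ give
\[
\phi(X)<\phi(Y)<\phi(\tau^{-1}X)<\phi(X)+1.
\]
This proves (2), the positivity of the determinants and the uniqueness. By Serre duality, the largest phase of an indecomposable receiving a non-zero map from $X$ is $\phi(\tau X)+1$. This gives the formula for $\gldim$.

Clearly (2) implies (3). Assume (3), and let $V_0,\dots,V_{h-1}$ be the vertices of the polygon of a leaf. By \eqref{eq:arm}, an arrow on the corresponding arm joins two chords, in one of the forms
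\[
V_aV_b\longrightarrow V_aV_{b+1}\qquad\text{or}\qquad V_aV_{b+1}\longrightarrow V_{a+1}V_{b+1},
\]
where $0<b-a<h-1$. By convexity, the argument of $Z$ increases along every arrow by an angle in $(0,\pi)$. Two paths across a mesh have total increments in $(0,2\pi)$ that agree modulo $2\pi$, and hence agree. So $\pi^{-1}\arg Z$ lifts to a function $\phi$ on $\ZZ\Delta$ having these increments.

The odd integer $\phi(X[1])-\phi(X)$ is constant along arrows. It equals $1$, because $\phi(\tau^{-h}X)=\phi(X)+2$ on a leaf orbit. Since $\phi$ strictly increases along paths and all indecomposables are bricks, $(Z,\phi)$ defines a total stability condition.
\end{proof}

\section{Universal weights}

In this section $\Delta$ is of type $D$ or $E$. Then $h\ge6$ is even, and every arm has length $d\le h/2-2$. The shift is $M(i,t)[1]=M(\bar\imath,t+h)$ for an automorphism $i\mapsto\bar\imath$ of $\Delta$. By Lemma~\ref{lem:f}, $f$ is invariant under such automorphisms, so $f(i,t+h)=-f(i,t)$.

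\subsection{The dimension at the branch vertex}

\begin{lemma}\label{lem:unimodal}
We have $f(i,t+1)\ge f(i,t-1)$ whenever $|t|\le h/2$.
\end{lemma}
\begin{proof}
Put $\beta=[M(o,1)]-[M(o,3)]$ and
\[
e(i,t)=f(i,t+1)-f(i,t-1)=\<\beta,M(i,t+1)\>.
\]
Since $o$ has three neighbours, $f(o,3)=2$. Hence $\<\beta,\beta\>=2-f(o,3)-f(o,-1)=1$. So $\beta$ is a root, and $\beta=[W]$ for some $W=M(j,s)$.

By Serre duality, $\Hom(W,M(i,u))\ne0$ forces $s\le u\le s+h-2$. Consequently $\<W,M(i,u)\>$ is non-negative for $s-1\le u\le s+h-1$ and vanishes for $u=s-1$. The vanishing and \eqref{eq:mesh} show that it is an odd function of $u-s+1$.

Put $c=s-2+h/2$. Using $e(i,t+h)=-e(i,t)$, we conclude that $e(i,t)$ is even in $t-c$, non-negative for $|t-c|\le h/2$, and zero for $|t-c|=h/2$. Therefore
\[
\sum_{t\bmod 2h}e(o,t)\exp(\ii\pi t/h)=\exp(\ii\pi c/h)\sum_{t\bmod 2h}e(o,t)\cos\frac{\pi(t-c)}h .
\]
All terms of the last sum are non-negative, and the sum is positive since $e(o,0)=2$. The left side is real, because $e$ is even in $t$ by Lemma~\ref{lem:f}. So $h$ divides $c$. If $c\equiv h\pmod{2h}$, then $e(o,0)\le0$, which is false. Thus $c\equiv0\pmod{2h}$, and the lemma follows.
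\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Type $A$ follows by restriction from type $D$, or from \cite{Ki}. In types $D$ and $E$, the vector $(m_i)$ has eigenvalue $2\cos(\pi/h)$ for the adjacency matrix. So $m_i\cos(\pi t/h)$ satisfies \eqref{eq:mesh}, and $Z=-\theta+\ii r$ is given by
\[
Z(i,t)=m_i\cos(\pi t/h)+\ii\, r(i,t).
\]
Let $i$ be the leaf of an arm of length $d$. For $t\equiv d\pmod 2$, put $c_\pm=\cos(\pi(t\pm1)/h)$, $r_\pm=r(i,t\pm1)$ and $f_\pm=f(i,t\pm1)$. We claim that
\begin{equation}\label{eq:det}
c_-r_+-c_+r_->0 .
\end{equation}
Since $Z\circ[1]=-Z$ and $[1]$ permutes the leaf orbits, we may assume $|t|\le h/2$.

\emph{Case $|t|\ge d$.} The expression $c_-f_+-c_+f_-$ is even in $t$, so we estimate it for $d\le t\le h/2$. By Lemmas~\ref{lem:f} and~\ref{lem:unimodal}, the integers $f_\pm$ satisfy $f_+\ge1$ and $f_+\ge f_-\ge0$. If $f_-=0$, the expression is at least $c_-\ge\sin(\pi/h)$. Otherwise it is at least $c_--c_+=2\sin(\pi t/h)\sin(\pi/h)$. In both cases
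\[
c_-f_+-c_+f_-\ge2\sin^2(\pi/h)\ge 8/h^2 .
\]
Put $w'=\sum_{j\ne o}w_j$. The coefficients of a root have absolute value at most $6$, so $|r_\pm-w_of_\pm|\le6w'$. The left side of \eqref{eq:det} is therefore at least $8w_o/h^2-12w'\ge4w'>0$.

\emph{Case $|t|\le d-2$.} Now $r_-,r_+$ are consecutive arm coordinates. Cut the path $1,\dots,d,o$ at the arrows pointing towards the leaf. Let $J_1,\dots,J_p$ be the resulting intervals that do not contain $o$, starting from the leaf.

The thin module on $J_1$ is $P_1$. If $J_s$ ends at $a$ and $s<p$, then the thin module on $J_{s+1}$ is $P_{a+1}/P_a$. Its translate $\ker(I_a\to I_{a+1})$ is the thin module on $J_s$. As $t_1=d+1-2p$, the last $p$ arm coordinates are the total weights of $J_1,\dots,J_p$. By (1), each is more than twice the previous one. Dually, the first $d-p$ coordinates come from $I_1[-1]$ and its translates. They are negative, and each has more than twice the absolute value of the next negative one. So one of the following holds:
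\[
r_-<0<r_+,\qquad 0<2r_-<r_+,\qquad r_-<2r_+<0 .
\]
Since $|t\pm1|\le h/2-3$, both $c_\pm$ are positive. By concavity of the sine, their ratio lies between $3/5$ and $5/3$. This proves \eqref{eq:det}.

Thus all gaps on a leaf orbit lie in $(0,\pi)$. The function $r$ is positive on $\h(Q)$ and negative on $\h(Q)[1]$, so it changes sign exactly twice in a period. Hence the gaps add up to $2\pi$. By Lemma~\ref{lem:convex}, $\theta/r$ strictly increases along every arrow of the AR quiver of $\h(Q)$, so it is totally stable.\qed

\section{Euclidean and wild quivers}

\subsection{Reduction to monotone weights}

\begin{proposition}\label{prop:wild}
On a connected wild acyclic quiver, every totally semistable slope function is constant.
\end{proposition}
\begin{proof}
For regular indecomposables $X,Y$ one has $\Hom(X,\tau^mY)\ne0$ for $m\gg0$ \cite{Ba}. Hence $\mu(X)\le\mu(\tau^mY)\le\mu(Y)$, so all regular modules have the same slope.

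Consider the positive vectors $v$ with $\<v,S_i\>+\<S_i,v\><0$ for all simples $S_i$. They form an open cone, which contains the Perron--Frobenius vector. By Kac's theorem \cite{Kac}, its integer points are dimension vectors of indecomposables. These are regular, since $\<v,v\><0$. So the regular classes span $K\otimes\RR$, and $\mu$ is constant.
\end{proof}

Now let $Q$ be Euclidean with minimal imaginary root $\delta$, and put $\rho=\<-,\delta\>$. We recall the following from \cite{DR}. The function $\rho$ is $\tau$-invariant and $\rho(P_i)=\delta_i$. It is positive, zero and negative on preprojective, regular and preinjective modules respectively. The regular classes span $\ker\rho$, and each tube contains a module of class $\delta$. Some positive power of $\tau$ acts on $K$ as $v\mapsto v+b\rho(v)\delta$ for a constant $b$.

\begin{definition}
A homomorphism $r\colon K\to\RR$ is \emph{monotone} (resp.\ \emph{strictly monotone}) if $r/\rho$ weakly (resp.\ strictly) increases along all arrows of the component of the AR quiver of $\D(Q)$ containing the projectives.
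\end{definition}

The increments of $r/\rho$ are periodic under $\tau$. So monotonicity can be tested on the preprojectives, and strict monotonicity is an open condition. The next lemma is the counterpart for module categories of the criterion in \cite[\S3]{QZ25}.

\begin{lemma}\label{lem:monotone}
If $\theta/r$ is non-constant and totally semistable, then $r$ is monotone. If $r$ is a strictly monotone weight, then $-\rho/r$ satisfies condition $(2)$ of Theorem~\ref{thm:B}.
\end{lemma}
\begin{proof}
Any two modules in a tube lie on a common oriented cycle. So under the first hypothesis all regular modules have slope $\mu(\delta)$, and $\mu=\mu(\delta)-\lambda\rho/r$ with $\lambda\ne0$. A non-zero map from a projective to a regular module shows that $\lambda>0$. Hence $r/\rho$ weakly increases along the preprojective component.

For the second statement, an indecomposable submodule of an indecomposable preprojective is a predecessor of it. So the indecomposable preprojectives are stable. Dually, so are the indecomposable preinjectives. Finally, $\rho\ge0$ on submodules of a regular module, and $\rho>0$ on non-zero proper submodules of a quasi-simple one.
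\end{proof}

\subsection{Types $\widetilde A$ and $\widetilde D$}

\begin{proposition}\label{prop:AD}
Every acyclic quiver of type $\widetilde A$ or $\widetilde D$ has a strictly monotone weight.
\end{proposition}
\begin{proof}
In type $\widetilde A$, all indecomposable preprojectives have $\rho=1$. Non-zero maps between them are therefore injective, and every weight is strictly monotone.

In type $\widetilde D$, let $r_0=\sum\<P_i,-\>$, summed over the vertices that are not leaves. Reflections at leaves do not change these $P_i$ as objects of the derived category. So we may study $u=r_0/\rho$ assuming that the four leaves are sinks. Then $u$ strictly increases along the arrows between projectives.

Group the leaves into two pairs, each with a common neighbour. The function $u$ agrees on the two orbits of each pair. After identifying these orbits, every mesh relation reads
\[
u(\tau X)+u(X)=u(E)+u(E'),
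\]
where $E,E'$ are the middle terms, and $E=E'$ at a leaf. Moving a section across a mesh therefore permutes the increments of $u$. So $r_0$ is strictly monotone. Adding small positive weights at the leaves gives the required weight.
\end{proof}

\subsection{Exceptional types}
Let $\Delta=\widetilde E_n$. Denote the arm coordinates of $r$ by $x,y,z$, in order of decreasing arm length. The lengths are $(2,2,2)$, $(3,3,1)$ and $(5,2,1)$. By \eqref{eq:arm}, every value of $r/\rho$ is an average of consecutive values on a leaf orbit. So $r$ is (strictly) monotone if and only if it (strictly) increases along the three leaf orbits.

Let $(\mathrm I_n)$ be the system of inequalities $r(i,t-1)<r(i,t+1)$, where $i$ is a leaf and $f(i,t-1)=f(i,t+1)$. It is unchanged by adding a multiple of $f$ to $r$, so it involves only $x,y,z$.

\begin{lemma}\label{lem:systems}
The function $f$ is monotone, and the systems $(\mathrm I_n)$ are as follows.
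\begin{description}
\item[$(\mathrm I_6)$] For all permutations of $x,y,z$,
\[
x_1<x_2,\qquad y_1+z_1<x_{12}<y_2+z_2 .
\]
\item[$(\mathrm I_7)$] For both orders of $x,y$,
\begin{gather*}
x_1<x_2<x_3,\qquad x_1+y_2<z<x_3+y_2,\\
y_1+z<x_{13}<y_3+z,\qquad y_{12}<x_1+x_3<y_{23}.
\end{gather*}
\item[$(\mathrm I_8)$] There are non-negative sequences $(\alpha_k)$ and $(\beta_k)$, of periods $2$ and $3$, such that $x_{k+1}-x_k>\alpha_k+\beta_k$ for $1\le k\le4$ and
\begin{equation}\label{eq:E8}
\begin{gathered}
y_1=x_1+x_4+\beta_1-\beta_0,\qquad y_2=x_2+x_5+\beta_2-\beta_1,\\
z=x_1+x_3+x_5+\alpha_1-\alpha_0 .
\end{gathered}
\end{equation}
\end{description}
The weak systems are obtained by making all inequalities weak.
\end{lemma}
\begin{proof}
Let $X_k=r(1,2k-d-1)$, $k\in\ZZ$, be the values on the leaf orbit of the first arm. Put $v=r(o,1)$ and $v'=r(o,-1)$. For $r=f$ we have $v=1$, $v'=-1$ and $x=y=z=0$.

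In type $\widetilde E_6$ the mesh relations give $X_{k+6}=X_k+r(\delta)$ and
\begin{align*}
X_3&=v-x_{12},& X_5&=2v-x_1-y_{12}-z_{12},\\
X_4&=v-y_1-z_1,& X_6&=2v-x_1-x_{12}-y_1-z_1 .
\end{align*}
So $f$ takes the values $\lfloor (k-1)/2\rfloor$. The inequalities are $X_1<X_2$, $X_3<X_4$ and $X_5<X_6$.

In type $\widetilde E_7$ they give $X_{k+12}=X_k+r(\delta)$ and
\begin{align*}
X_{-2}&=v'-x_3-y_{23},& X_4&=v-x_{13},& X_7&=2v-x_{12}-y_{13}-z,\\
X_{-1}&=v'-y_3-z,& X_5&=v-y_1-z,& X_8&=2v-x_1-x_{13}-y_1-z,\\
X_0&=v'-x_{13},& X_6&=v-x_1-y_{12},& X_9&=2v-x_{12}-y_1-y_{12}-z .
\end{align*}
So $f$ takes the values $\lfloor(k-1)/3\rfloor$. The inequalities say that $x_1<x_2<x_3$ and that each column increases. If $Y_k$ denotes the values on the second leaf orbit, those on the third are $X_{k+4}+Y_k$. Hence the third leaf gives no further condition.

In type $\widetilde E_8$, take any sequence with $X_{k+1}-X_k=\alpha_k+\beta_k+\gamma_k$, where the summands have periods $2$, $3$ and $5$. Put $X_k+X_{k+7}$ on the second leaf orbit and $X_{k-7}+X_k+X_{k+7}$ on the third, each at the mean of the $t$-coordinates of its terms. Extend along the arms by \eqref{eq:arm}. Write $q$ for the shift in $t$ and $[m]=q^{m-1}+q^{m-3}+\dots+q^{1-m}$. The remaining conditions at $o$ are
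\begin{gather*}
[6]=[3](q^7+q^{-7})=[2](q^{14}+1+q^{-14}),\\
[2][6]=[5]+[2](q^7+q^{-7})+q^{14}+1+q^{-14}.
\end{gather*}
They hold when $q^2$ is a root of unity of order $1$, $2$, $3$ or $5$. Being symmetric under $q\mapsto q^{-1}$, they also hold on linear sequences. We obtain a $9$-dimensional space of solutions of \eqref{eq:mesh}, hence all of them.

In particular, $y_1=X_{-1}+X_6$, $y_2=X_0+X_7$ and $z=X_{-4}+X_3+X_{10}$, which is \eqref{eq:E8}. The function $f$ corresponds to $X_k=\lfloor(k-1)/5\rfloor$. So $(\mathrm I_8)$ says that $\alpha_k+\beta_k+\gamma_k>0$ whenever $5\nmid k$. Normalize $\min\alpha=\min\beta=0$. By the Chinese remainder theorem, the condition becomes $\gamma_1,\dots,\gamma_4>0$, as claimed.
\end{proof}

We encode the orientation of an arm by a \emph{word} $\epsilon_1\dots\epsilon_d$. Here $\epsilon_k=+$ if the $k$-th arrow from $o$ points away from $o$, and $\epsilon_k=-$ otherwise. The symbol \w{*} stands for either sign.

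A word determines \emph{test sums} $s_1,\dots,s_d$ of the arm coordinates. We start with $s_1=x_{1d}$. We obtain $s_{k+1}$ from $s_k$ by deleting its last term if $\epsilon_k=+$, and its first term if $\epsilon_k=-$. For example, the test sums of \w{+-+-+} are $x_{15},x_{14},x_{24},x_{23},x_3$. A point $(x;y;z)$ \emph{fits} $Q$ if $\epsilon_ks_k\ge0$ for all $k$ on all arms. It \emph{fits strictly} if all these inequalities are strict.

\begin{lemma}\label{lem:fit}
If $Q$ has a monotone weight, then some solution of the weak system $(\mathrm I_n)$ fits $Q$ strictly. If some solution of the strict system $(\mathrm I_n)$ fits $Q$, then $Q$ has a strictly monotone weight.
\end{lemma}
\begin{proof}
Let $j$ be the $k$-th vertex from $o$ on an arm. By \eqref{eq:interval}, $s_k=r(P_j)$ if $\epsilon_k=+$, and $s_k=r(\tau P_j)=-r(I_j)$ if $\epsilon_k=-$. This proves the first statement.

For the second, note that the test sums are linearly independent. So we may perturb the solution to fit strictly. Choose $r$ with these arm coordinates and add a large multiple of $f$. By Lemma~\ref{lem:systems} and periodicity, $r$ becomes strictly monotone, with $r(S_o)>0$ and $r(P_o)>0>r(\tau P_o)$.

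We now get $r(P_j)>0>r(\tau P_j)$ for all $j$, by induction on $\ell(j)$. One of the two inequalities is a sign condition on a test sum. The other follows by monotonicity from the neighbour closer to $o$. Hence $r$ is positive on all preprojectives and preinjectives.

The objects $M(i,t)$ with $|t|<\ell(i)$ give distinct preprojective or preinjective modules not supported at $o$. There are $d(d+1)/2$ of them for an arm of length $d$, so they exhaust the indecomposables of $Q\setminus\{o\}$. Thus $r$ is positive on all simples.
\end{proof}

Passing to the opposite quiver reverses all signs. By duality it preserves the existence of (strictly) monotone weights.

\begin{proposition}\label{prop:list}
The following quivers have a strictly monotone weight. All other quivers of type $\widetilde E$ have no monotone weight.
\begin{description}
\item[$\widetilde E_6$] All orientations except those whose words are, in some order, $(\w{++},\w{++},\w{-*})$ or $(\w{--},\w{--},\w{+*})$.
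\item[$\widetilde E_7$] Up to opposites, those with short arm \w{+} whose two long words form none of the pairs
\begin{gather*}
\{\w{++*},\w{--*}\},\quad\{\w{++*},\w{-++}\},\quad\{\w{+--},\w{--*}\},\\
\{\w{--*},\w{--*}\},\quad\{\w{+++},\w{-+-}\},\quad\{\w{---},\w{-+-}\}.
\end{gather*}
\item[$\widetilde E_8$] Up to opposites, those in Table~\ref{tab:E8}.
\end{description}
\end{proposition}

\begin{table}[ht]
\begin{tabular}{l|l|l}
long arm & (middle arm; short arm) & obstructions\\ \hline
\w{++++*}, \w{+++--} & (\w{++};\w{+}) & a, e\\
\w{+++-+}, \w{++-+-}, \w{++--*} & (\w{+*};\w{+}) & d, e\\
\w{++-++} & (\w{+*};\w{+}), (\w{+-};\w{-}) & d, f\\
\w{+-+++} & (\w{+*};\w{+}), (\w{+-};\w{-}), (\w{-+};\w{-}) & c, f, g\\
\w{+-++-} & (\w{++};\w{+}), (\w{+-};\w{*}), (\w{-+};\w{*}) & c, f\\
\w{+-+-+} & (\w{++};\w{+}), (\w{+-};\w{*}), (\w{-+};\w{*}), (\w{--};\w{+}) & f, h\\
\w{+-+--}, \w{+--+-} & (\w{+*};\w{*}), (\w{-+};\w{*}) & c\\
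\w{+--++} & (\w{+-};\w{*}), (\w{-+};\w{*}) & b, c\\
\w{+---+} & (\w{+-};\w{+}), (\w{-+};\w{+}) & b, c, e\\
\w{+----} & (\w{+-};\w{+}) & b, d, e
\end{tabular}
\medskip
\caption{The $48$ allowed orientations of $\widetilde E_8$ whose long word begins with $+$. The last column is used in the proof.}\label{tab:E8}
\end{table}

\begin{proof}
Appendix~\ref{app} gives a fitting solution of $(\mathrm I_n)$ for each listed orientation. By Lemma~\ref{lem:fit}, it remains to show that no solution of the weak system fits any other orientation strictly.

For $\widetilde E_6$, the words $(\w{-*},\w{++},\w{++})$ give $x_{12}<0<y_1+z_1$, contrary to $(\mathrm I_6)$. The other case is dual.

For $\widetilde E_7$, assign the first word of each pair to $x$ and the second to $y$. The six pairs contradict, in order, the following consequences of the weak system:
\begin{gather*}
x_{12}\le y_{23},\qquad x_{12}\le y_{13}-y_2,\qquad x_{13}-x_2\le y_{23},\\
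2z\le x_{23}+y_{23},\qquad x_1+z\le y_{13},\qquad z\le x_3+y_2 .
\end{gather*}

For $\widetilde E_8$, the weak system gives $x_1\le\dots\le x_5$ and $y_1\le y_2$. Substituting \eqref{eq:E8} shows that it also gives
\begin{align*}
&\text{(a) } y_1\ge x_{13}-x_2\ge x_{12}, &&\text{(b) } y_1\le x_{24}-x_3\le x_{34},\\
&\text{(c) } y_2\ge\max(x_{23},\,x_{24}-x_3,\,x_{15}-x_{24}), &&\text{(d) } y_{12}\ge x_{15}-x_4\ge x_{14},\\
&\text{(e) } z\ge\max(x_{13},\,x_{14}-x_2,\,x_{15}-x_{34}), &&\text{(f) } z\ge x_3+y_1,\\
&\text{(g) } z\le y_{12}-x_2, &&\text{(h) } y_2+z\ge x_{15}.
\end{align*}
In each row of Table~\ref{tab:E8}, insert the signs of the test sums of the long arm into the inequalities named in the last column. Where they are named, (a)--(e) force $y_1>0$, $y_1<0$, $y_2>0$, $y_{12}>0$ and $z>0$ respectively. Likewise (f), (g) and (h) exclude (\w{++};\w{-}), (\w{-+};\w{+}) and (\w{--};\w{-}) respectively. The pairs that remain are those in the middle column.
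\end{proof}

\subsection{Summary}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
Condition (2) implies (1), because some indecomposable projective is not simple. Condition (1) implies (3) by Proposition~\ref{prop:wild}, Lemma~\ref{lem:monotone} and Proposition~\ref{prop:list}. Condition (3) implies (2) by Theorem~\ref{thm:A}, Lemma~\ref{lem:monotone} and Propositions~\ref{prop:AD} and~\ref{prop:list}. The numbers of allowed orientations are $64-12$, $2(64-24)$ and $2\cdot48$.
\end{proof}

\section{A directed algebra without total stability}

Let $A$ be given by the quiver
\[
\begin{tikzcd}[column sep=small,row sep=small]
a_4\ar[r]&a_3\ar[r]&a_2\ar[r]&a_1\ar[r]&o\ar[r]\ar[d]&b_1\ar[r]&b_2\ar[r]&b_3\ar[r]&b_4\\
&&&&c_1\ar[r]&c_2
\end{tikzcd}
\]
with the single relation that the path from $a_2$ to $b_2$ is zero.

\begin{lemma}\label{lem:directed}
The algebra $A$ is representation-directed.
\end{lemma}
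\begin{proof}
Only finitely many indecomposables vanish at $o$. For any other indecomposable $V$, the maps on the $a$-arm are injective and those on the other arms are surjective, since otherwise a summand supported on an arm splits off. So $V$ is determined by the subspaces
\[
A_4\subset A_3\subset A_2\subset A_1,\qquad B_1\subset B_2\subset B_3\subset B_4,\qquad C_1\subset C_2
\]
of $V_o$, where the $A_i$ are images and the $B_i,C_i$ are kernels. The relation says $A_2\subset B_2$. Thus $V$ is an indecomposable representation of a poset of width three.

By Kleiner's theorem \cite{Kl}, a poset is of finite type unless it has a full subposet $(1,1,1,1)$, $(2,2,2)$, $(1,3,3)$, $(1,2,5)$ or $(N,4)$. Here the numbers denote mutually incomparable chains, and $N$ is the four-element zigzag. The first has width four. Any of the others would have a connected component inside $\{C_1,C_2\}$, which excludes $(N,4)$. In the remaining cases, the $A_i$ and $B_i$ would contain $(2,2)$ or $(1,5)$. But among these eight elements, $A_1$ and $B_1$ are each incomparable with four others, and the rest with only one. So $A$ is representation-finite.

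An algebra whose quiver is a tree has a preprojective component \cite[\S IX.4]{ASS}. This component is then the whole AR quiver, so $A$ is directed.
\end{proof}

Let $Q'$ be the quiver of type $E_8$ obtained by deleting $b_2,b_3,b_4$. Let $Q''$ be obtained from $Q'$ by reversing both arrows of the $c$-arm. Let $M$ denote the thin indecomposable supported on $\{o,c_1\}$.

\begin{lemma}\label{lem:E8}
Every totally stable slope function on $Q'$ or $Q''$ satisfies $\mu(S_{a_1}\oplus S_{b_1})<\mu(M)$.
\end{lemma}
\begin{proof}
Put $N_k=\tau^{-k}P_{a_4}$. In the order $(a_4a_3a_2a_1\,o\,b_1\,c_1c_2)$, the dimension vectors are
\[
\begin{array}{c|cc}
 &Q'&Q''\\ \hline
N_0&1111\;1\;1\;11&1111\;1\;1\;00\\
N_1&0000\;1\;0\;10&0000\;1\;0\;10\\
N_2&0001\;1\;1\;00&0001\;1\;1\;11\\
N_3&0011\;1\;0\;11&0011\;1\;0\;00\\
N_4&0111\;1\;1\;10&0111\;1\;1\;10\\
N_5&1111\;2\;1\;11&1111\;2\;1\;11
\end{array}
\]
The slopes $\mu(N_k)$ strictly increase. In both columns, the vector
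\[
u=[N_5]-[N_2]=[N_0]-[S_{a_1}\oplus S_{b_1}]
\]
is non-zero and non-negative. The slope of a sum of two such vectors is a weighted mean of their slopes. So the first expression for $u$ gives $\mu(u)>\mu(N_5)>\mu(N_0)$. The second then gives $\mu(S_{a_1}\oplus S_{b_1})<\mu(N_0)<\mu(N_1)=\mu(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $\mu$ is totally stable on $A$. Its restriction to $Q'$ is totally stable, so $\mu(S_{a_1}\oplus S_{b_1})<\mu(M)$. Now delete $a_2,a_3,a_4$ instead. The opposite of the resulting quiver is $Q''$, with the letters $a$ and $b$ exchanged, and $-\mu$ is totally stable on it. Lemma~\ref{lem:E8} gives $\mu(S_{a_1}\oplus S_{b_1})>\mu(M)$, a contradiction. Lemma~\ref{lem:directed} completes the proof.
\end{proof}

\section{Contraction to the Gepner point}

Let $Q$ be Dynkin with $n\ge2$. Let $\Omega\subset\Hom(K,\CC)$ be the open set of central charges whose orbits are all convex. Lemma~\ref{lem:convex} identifies $\ToSt(Q)/[2]$ with $\Omega$, and hence $\ToSt(Q)/\CC$ with $\Omega/\CC^*$.

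Put $TZ=Z\circ\tau^{-1}$ and $\zeta=e^{2\pi\ii/h}$. The eigenvalue $\zeta$ of $T$ is simple, and its eigenline is the Gepner point. Equation \eqref{eq:flow} becomes
\[
\dot Z=e^{-\ii a(Z)}\,TZ .
\]
This is a twisted, continuous version of the midpoint iteration for polygons, whose analysis by finite Fourier series is classical \cite{Sch}.

\begin{lemma}\label{lem:gepner}
Let $Z\in\Omega$. Its component in the $\zeta$-eigenline is non-zero. Moreover $a(Z)\le2\pi/h$, with equality only if $Z$ lies in that line.
\end{lemma}
\begin{proof}
Let $(z_k)$ be an orbit, and let $p$ and $q$ be the coefficients of $\zeta^k$ and $\zeta^{-k}$ in its Fourier expansion. A generic real projection $(b_k)$ of $(z_k)$ has sum zero and exactly two cyclic sign changes. Some sequence $\lambda+\cos(2\pi k/h-\kappa)$ has the same signs, and so has positive scalar product with $(b_k)$. Hence $(p,q)\ne(0,0)$.

The operation $z_k\mapsto z_k+z_{k+1}$ preserves convexity. If $p=0$, its iterates converge, up to complex scalars, to the clockwise sequence $(\zeta^{-k})$. This is impossible, so $p\ne0$.

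The second statement is in \cite{Q18}; here is a direct argument. The gaps of an orbit have mean $2\pi/h$. If $a(Z)=2\pi/h$, then $Z$ and $\zeta^{-1}TZ$ have the same argument on every indecomposable. Comparing them on two adjacent simples and their non-split extension shows that they differ by one positive factor. This factor is $1$, since $T$ has finite order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
\emph{Critical points.} Fix $Z\in\Omega$, and put $a=a(Z)$ and $W_j=e^{-\ii ja}T^jZ$. On any orbit, the derivative of $\arg z_k$ in the direction $W_j$ is
\begin{equation}\label{eq:deriv}
|z_{k+j}/z_k|\,\sin(\eta_k+\dots+\eta_{k+j-1}-ja).
\end{equation}
Suppose that $a<2\pi/h$ and $\eta_k=a$. Let $l$ be the least positive integer with $\eta_{k+l}>a$; then $l<h$. By \eqref{eq:deriv}, the derivative of $\eta_k$ along $W_j$ is zero for $j<l$ and positive for $j=l$. So, for small $\varepsilon>0$, every minimal gap has positive derivative along $\sum_{j=1}^{h-1}\varepsilon^jW_j$. By Lemma~\ref{lem:convex}, $\gldim$ has negative derivative in this direction.

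\emph{Monotonicity.} The vector field is locally Lipschitz on $\Omega$ and commutes with $\CC^*$. Along a solution,
\[
\dot\eta_k=|z_{k+2}/z_{k+1}|\sin(\eta_{k+1}-a)-|z_{k+1}/z_k|\sin(\eta_k-a).
\]
This is non-negative when $\eta_k=a$, so $a$ is non-decreasing. Suppose that $a$ is constant on an interval. There are finitely many gaps, so some $\eta_k$ equals $a$ on a subinterval. The formula then gives $\eta_{k+1}=a$ there, and so on around the orbit. Thus $a=2\pi/h$, and we are at $\sigma_G$.

\emph{Existence for all positive times.} Put $a_0=a(Z(0))$. The solution has the form
\[
Z(t)=\exp(u(t)T)Z(0),\qquad u(t)=\int_0^te^{-\ii a(Z(s))}\,ds .
\]
Suppose that it exists on $[0,t_1)$ with $t_1<\infty$. Then $Z(t)$ has a limit $Z(t_1)$, and $a(Z(t))$ has a limit $a_1\in[a_0,2\pi/h]$. No orbit of $Z(t_1)$ vanishes identically, since $\exp(uT)$ acts invertibly on $h$-periodic sequences.

If $z_k(t_1)=0\ne z_{k+1}(t_1)$, then $z_k(t)\sim-(t_1-t)e^{-\ii a_1}z_{k+1}(t_1)$. So $\eta_k$ tends to $\pi+a_1$ modulo $2\pi$, contrary to $\eta_k\in(0,\pi)$. Hence all $z_k(t_1)$ are non-zero, and their gaps lie in $[a_0,\pi]$. A gap equal to $\pi$ would put the orbit in a closed half-plane with some term in its interior, since $h\ge3$. This contradicts $\sum z_k=0$. So $Z(t_1)\in\Omega$, and the solution continues.

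\emph{Convergence.} The $\zeta^m$-component of $Z(t)$ grows at the logarithmic rate $\cos(2\pi m/h-a)$. For $a_0\le a\le2\pi/h$ and $2\le m\le h-1$, we have
\[
\cos(2\pi/h-a)-\cos(2\pi m/h-a)\ge\cos(2\pi/h-a_0)-\cos(2\pi/h)>0 .
\]
By Lemma~\ref{lem:gepner}, the class of $Z(t)$ converges to $\sigma_G$, locally uniformly in $Z(0)$. So the flow extends to a contraction of $\ToSt(Q)/\CC$ that preserves every sublevel set. Finally, $\ToSt(Q)\to\ToSt(Q)/\CC$ is a principal $\CC$-bundle, so the sublevel sets upstairs are contractible too.
\end{proof}

\appendix
\section{Solutions in the exceptional Euclidean types}\label{app}

Each row below is a solution of the strict system $(\mathrm I_n)$, and it fits every combination of the words shown. Up to opposites and permutations of equal arms, the rows cover all orientations allowed by Proposition~\ref{prop:list}.

\subsection*{Type $\widetilde E_6$}
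The vector $p=(0,1)$ fits \w{+*}, the vector $q=(-1,0)$ fits \w{-*}, and $u=(-2,2)$ fits \w{+-} and \w{-+}. The solutions are $(u;u;u)$, $(p;u;u)$, $(p;q;u)$ and $(p;p;p)$.

\subsection*{Type $\widetilde E_7$}
The short arm is \w{+}.
\begin{center}
\begin{tabular}{l|l|l}
$(x;y;z)$ & first arm & second arm\\ \hline
$(-1,0,1;\ -1,0,1;\ 0)$ & \w{+-*}, \w{-+*} & \w{+-*}, \w{-+*}\\
$(-2,-1,0;\ -5,2,3;\ 1)$ & \w{--*} & \w{-++}, \w{+-+}\\
$(-3,-1,1;\ -5,0,4;\ 0)$ & \w{--+} & \w{-+-}\\
$(-1,1,3;\ -4,-1,5;\ 0)$ & \w{++-} & \w{-+-}\\
$(0,2,3;\ -1,0,4;\ 2)$ & \w{++*} & \w{+-*}\\
$(0,1,2;\ 0,1,2;\ 2)$ & \w{++*} & \w{++*}
\end{tabular}
\end{center}

\subsection*{Type $\widetilde E_8$}
All $\alpha_k$ and $\beta_k$ are zero, except where indicated.
\begin{center}\small
\begin{tabular}{l|l|l|l|l}
$(x;y;z)$ & & long arm & middle & short\\ \hline
$(0,1,2,3,4;\ 3,5;\ 6)$ && \w{++++*} & \w{++} & \w{+}\\
$(-1,0,1,2,3;\ 1,3;\ 3)$ && \w{+++--} & \w{++} & \w{+}\\
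$(-3,1,2,3,4;\ 0,5;\ 3)$ && \w{+++-+} & \w{+*} & \w{+}\\
$(-3,0,1,2,4;\ 0,3;\ 2)$ & $\beta_1=1$ & \w{++-+*}, \w{+-++*} & \w{+*} & \w{+}\\
$(-2,-1,0,3,4;\ 0,3;\ 2)$ & $\beta_0=1$ & \w{++--*}, \w{+-+-*} & \w{+*} & \w{+}\\
$(-9,2,3,4,5;\ -5,7;\ -1)$ && \w{++-++}, \w{+-+++} & \w{+-} & \w{-}\\
$(-6,0,1,2,3;\ -4,3;\ -2)$ && \w{+-+++} & \w{-+} & \w{-}\\
$(-5,-1,1,2,4;\ -3,3;\ 0)$ && \w{+-++-} & \w{+-}, \w{-+} & \w{*}\\
$(-2,-1,0,1,2;\ -1,1;\ 0)$ && \w{+-+-*}, \w{+--+*} & \w{+-}, \w{-+} & \w{*}\\
$(-4,-3,-2,5,6;\ 1,3;\ 0)$ && \w{+-+--}, \w{+--+-} & \w{++} & \w{*}\\
$(-8,-7,4,5,6;\ -3,-1;\ 2)$ && \w{+-+-+} & \w{--} & \w{+}\\
$(-3,-2,-1,1,5;\ -3,3;\ 1)$ & $\beta_0=1$ & \w{+---+} & \w{+-}, \w{-+} & \w{+}\\
$(-3,-2,-1,0,7;\ -3,5;\ 3)$ && \w{+----} & \w{+-} & \w{+}
\end{tabular}
\end{center}

\end{document}
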